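\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}

\title{Complete spectrum and eigenstates of the Izergin-Korepin model\\
with non-diagonal open boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Izergin-Korepin chain of $N$ sites with non-diagonal reflection
matrices of type II. We prove that the eigenvalues of its transfer matrix,
multiplicities included, are exactly the $3^N$ solutions of $2N$ quadratic
equations, and for generic boundaries we construct all eigenstates by a
determinant formula. Under the known constraint on the boundary parameters, we
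prove that every eigenvalue has the conventional Bethe Ansatz form. These
results hold for the homogeneous chain.
\end{abstract}

\section{Introduction}

A solution of the Yang-Baxter equation, together with two solutions of the
reflection equation, defines a commuting family of double-row transfer matrices
and an integrable open spin chain \cite{Skl,MN}. The algebraic Bethe Ansatz (BA)
diagonalizes this family by applying creation operators to a known eigenstate.
Two questions lie outside the method. It does not say whether all eigenvalues
are found, and it has no starting point when the boundaries leave no obvious
eigenstate.

For three-state $19$-vertex models the algebraic BA goes back to Tarasov
\cite{TA}, and it was adapted to diagonal boundaries in \cite{FAN,GLL}. Kurak and
Lima-Santos \cite{KL} carried it out for the Zamolodchikov-Fateev and the
Izergin-Korepin (IK) models, and showed that the resulting Bethe equations are
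free of the spectral parameter. Triangular boundaries were treated in \cite{PL}.
The first of these models is a fused six-vertex model and inherits its methods.
The IK model \cite{IK} has no such reduction, and it is our subject.

The best result known to us for non-diagonal IK boundaries is due to Hao, Cao,
Li, Yang, Shi and Wang \cite{Hao}. They derived quadratic identities for the
transfer matrix and conjectured a $T$-$Q$ relation with at least $4N-2$ Bethe
roots. The identities are necessary conditions on an eigenvalue. Their
sufficiency was inferred by counting unknowns, and later work relies on it
\cite{Lu}. For the spin-$1/2$ chain one can compare B\'ezout's bound $2^N$ with
the number of states \cite{CYSW}. Here the bound is $4^N$, while there are only
$3^N$ states. The eigenstates have, as far as we know, not been constructed.
Finally, when the boundary parameters obey a constraint, one or two conventional
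$T$-$Q$ relations are expected to give the whole spectrum \cite{Hao,Xu}, as was
observed for the XXZ chain in \cite{NR}.

We settle these three points. Theorem~\ref{T1} shows that the identities of
\cite{Hao} have no spurious solutions and give the correct multiplicities, in
the homogeneous limit as well. Theorem~\ref{T2} constructs all eigenstates for
generic boundaries. Theorem~\ref{T3} gives a linear $T$-$Q$ equation with
polynomials of degree at most $N$, and Theorem~\ref{T4} proves the expected
completeness in the constrained case.

Some of our methods come from other models. The identification of the algebra
of transfer matrices with the coordinate ring of a polynomial system, and the use
of hermiticity to deduce a simple spectrum, follow the work of Mukhin, Tarasov
and Varchenko on the XXX chain \cite{MTV}. Bases generated by transfer matrices
are due to Maillet and Niccoli \cite{MaN}. The appendix is guided by the relation
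between monodromy operators and the cohomology of flag varieties \cite{GRTV}.

Section~2 defines the model and recalls the identities of \cite{Hao}. Section~3
determines the spectrum and the eigenstates. Section~4 derives the $T$-$Q$
relations, and Section~5 contains our conclusions. The appendix proves the lemma
on which the choice of reference state rests.

\section{The Model}

\subsection{The Izergin-Korepin model}

Let $|1\rangle,|2\rangle,|3\rangle$ be a basis of $\C^3$. In the notation of
\cite{KL} the $\R$-matrix is
\begin{equation}
\R(u)=\left(\begin{array}{ccc|ccc|ccc}
x_1&&&&&&&&\\ &x_2&&x_5&&&&&\\ &&x_3&&x_6&&x_7&&\\ \hline
&y_5&&x_2&&&&&\\ &&y_6&&x_4&&x_6&&\\ &&&&&x_2&&x_5&\\ \hline
&&y_7&&y_6&&x_3&&\\ &&&&&y_5&&x_2&\\ &&&&&&&&x_1
\end{array}\right),
\end{equation}
with
\begin{align*}
x_1&=2\sinh(\tfrac u2-2\eta)\cosh(\tfrac u2-3\eta),&
x_2&=2\sinh\tfrac u2\cosh(\tfrac u2-3\eta),\\
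x_3&=2\sinh\tfrac u2\cosh(\tfrac u2-\eta),&
x_4&=x_2-\sinh5\eta+\sinh\eta,\\
x_5&=-2e^{-u/2}\sinh2\eta\cosh(\tfrac u2-3\eta),& y_5&=e^{u}x_5,\\
x_6&=2e^{-u/2+2\eta}\sinh2\eta\sinh\tfrac u2,& y_6&=-e^{u-4\eta}x_6,\\
x_7&=-2e^{-u+2\eta}\sinh\eta\sinh2\eta-e^{-\eta}\sinh4\eta,&
y_7&=2e^{u-2\eta}\sinh\eta\sinh2\eta-e^{\eta}\sinh4\eta .
\end{align*}
It conserves the sum of the two labels, $\R_{21}$ is the transpose of $\R_{12}$,
and $\R(0)$ is $x_1(0)$ times the permutation. Throughout we put
$\delta=2\eta+i\pi$ and assume
\begin{equation}\label{eta}
\sinh4\eta\,\sinh6\eta\neq0 ,
\end{equation}
which says that $r\delta\notin2\pi i\Z$ for $r=1,2,3,4,6$. Other roots of unity
are allowed until Section~4.

The reflection matrices of type II \cite{Kim,LS} are
\begin{equation}
K(u;\nu,\xi,\zeta)=\nu+2\begin{pmatrix}
\xi\zeta e^{-u}\sinh\eta&0&\xi^2\sinh u\\
0&-\xi\zeta\sinh(u-\eta)&0\\
\zeta^2\sinh u&0&\xi\zeta e^{u}\sinh\eta\end{pmatrix}.
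\end{equation}
With $M={\rm diag}(e^{2\eta},1,e^{-2\eta})$ we take
\[
K^-(u)=K(u;\nu_-,\xi_-,\zeta_-),\qquad K^+(u)=M\,K(3\delta-u;\nu_+,\xi_+,\zeta_+).
\]
The parameters of \cite{Hao} correspond to $\nu_\pm=1$ and
\[
\xi_-\zeta_-=e^{-\epsilon},\quad \xi_-/\zeta_-=e^{\sigma},\quad
\xi_+\zeta_+=e^{-\epsilon'},\quad \xi_+/\zeta_+=e^{\sigma'}.
\]
Our form also contains triangular limits and the pair $(1,M)$ of \cite{KL}.

The double-row monodromy matrix is built site by site on an auxiliary space $0$,
\begin{equation}\label{U}
U^{(0)}(u)=K^-(u),\qquad
U^{(j)}(u)=\R_{0j}(u-\theta_j)\,U^{(j-1)}(u)\,\R_{j0}(u+\theta_j).
\end{equation}
Each $U^{(j)}$ obeys the reflection equation
\begin{equation}\label{RE}
\R_{00'}(u-v)U_0(u)\R_{0'0}(u+v)U_{0'}(v)=U_{0'}(v)\R_{00'}(u+v)U_0(u)\R_{0'0}(u-v),
\end{equation}
and the transfer matrices
\begin{equation}
t(u)=(-1)^N{\rm Tr}_0\,K^+(u)U^{(N)}(u)
\end{equation}
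commute \cite{Skl,MN}. The homogeneous chain has all $\theta_j=0$, and its
Hamiltonian is $t'(0)t(0)^{-1}$.

\subsection{The functional relations}

We shall use the abbreviations
\begin{gather*}
\varphi(u)=\prod_{j=1}^N(\cosh u-\cosh\theta_j),\qquad z(u)=\sinh(u-3\eta),\\
s(u)=\sinh u\,\sinh(u-6\eta)=z^2-\sinh^23\eta,\qquad
p=e^{\eta}\xi_+\zeta_-,\qquad q=e^{-\eta}\zeta_+\xi_-,\\
k_\pm(u)=\nu_\pm-2\xi_\pm\zeta_\pm\sinh(u-\eta),\qquad k=k_+k_- .
\end{gather*}
Note that $z(3\delta-u)=z(u)$ and $k(\delta-u)=k(u)$. We also set
\begin{align}
a(u)&=k(u)\,\frac{\sinh(u-6\eta)\cosh(u-\eta)}{\sinh(u-2\eta)\cosh(u-3\eta)}\,
\varphi(u-2\delta)\varphi(u-3\delta),\\
w(u)&=\sinh(u+4\eta)\sinh(u-2\eta)\cosh(u-\eta)\,\varphi(u+2\delta).
\end{align}
The following facts are established in Section~3 of \cite{Hao}.\footnote{In the
notation of that paper, $\delta_1(u)/\rho_1(2u)=a(u)a(-u)$ and
$\delta_2(u)/\rho_2(8\eta-2u)=(-1)^Na(u)w(u)/w(-u)$. We use $\delta_1$ as written
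in \cite{Lu}, since a factor $2$ is misprinted in the quantum determinants of the
arXiv version of \cite{Hao}.} They extend to all our boundary parameters by
scaling and continuity.
\begin{itemize}
\item[(i)] $t(u)$ is a polynomial in $z$, and
$t(u)/[4s(u)\varphi(u)\varphi(u-3\delta)]\to p^2+pq+q^2$ as ${\rm Re}\,u\to\infty$.
\item[(ii)] $t(0)=a(0)$ and $t(i\pi)=a(i\pi)$.
\item[(iii)] For $v=\pm\theta_j$,
\[
t(v)t(-v)=a(v)a(-v),\qquad w(-v)\,t(v)\,t(\delta-v)=a(v)w(v)\,t(\delta+v).
\]
\end{itemize}
A scalar function with properties (i) and (ii) will be called \emph{admissible}.
The admissible functions are
\begin{equation}\label{adm}
\Lambda(u)=\Lambda_*(u)+s(u)\sum_{r=1}^{2N}\gamma_rz^{r-1},\qquad\gamma\in\C^{2N},
\end{equation}
where
\[
\Lambda_*=4(p^2+pq+q^2)s(u)\varphi(u)\varphi(u-3\delta)
+\frac{a(0)(\sinh3\eta-z)+a(i\pi)(\sinh3\eta+z)}{2\sinh3\eta}.
\]
The transfer matrix has the form (\ref{adm}) with commuting matrices
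$\hat\gamma_r$ in place of $\gamma_r$. An eigenvalue of $t(u)$ means a joint
eigenvalue, and its multiplicity is the dimension of the joint generalized
eigenspace.

We call the parameters \emph{non-resonant} if, modulo $2\pi i$ and for all $j,l$,
\begin{equation}\label{nonres}
\theta_j\neq i\pi,\qquad \theta_j\pm\theta_l\neq r\delta\quad
(r=\pm1,\pm2,\pm3,\pm4,\pm6).
\end{equation}
Then $a/k$ and $w$ are finite and non-zero at the points $0,\pm\theta_j$. We call
the parameters \emph{regular} if, in addition, $k$ does not vanish at these
points. The regular parameters form a connected open dense subset of $\C^{N+6}$.
The homogeneous chain is regular exactly when $k(0)\ne0$, that is, when $t(0)$ is
invertible.

To allow coinciding inhomogeneities we write (iii) as congruences. With
$Y(u)=w(u)\Lambda(u+\delta)$ they read
\begin{align}
\Lambda(u)\Lambda(-u)&\equiv a(u)a(-u)&&\bmod\ (\cosh u-1)\varphi(u),\label{F1}\\
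\Lambda(u)Y(-u)&\equiv a(u)Y(u)&&\bmod\ (e^u-1)\varphi(u).\label{F2}
\end{align}
After clearing the denominator of $a$, these say that certain remainders of
Laurent polynomials in $e^u$ vanish. They are therefore polynomial equations for
$\gamma$, holomorphic in the parameters. The multiplicity of a solution is the
dimension of its local quotient ring. When the $2N$ points $\pm\theta_j$ are
distinct, the congruences reduce to (iii), because the conditions at $u=0$ follow
from (ii). By continuity, $\hat\gamma$ satisfies them for all non-resonant
parameters.

\section{Spectrum and Eigenstates}

\subsection{The creation operator}

The entry $\B(u)=U^{(N)}_{13}(u)$ is the operator that creates two magnons in the
algebraic BA of \cite{KL}. It is itself a transfer matrix, since
\begin{equation}\label{deg}
\nu_+=\xi_+=0,\quad\zeta_+=1\qquad\Longrightarrow\qquad
t(u)=2(-1)^Ne^{-2\eta}\sinh(u-6\eta)\,\B(u).
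\end{equation}
In particular the $\B(u)$ commute. Write $\B^{(j)}=U^{(j)}_{13}$, and let
$\mathcal L_{\alpha\beta}$ and $\hat{\mathcal L}_{\alpha\beta}$ be the auxiliary
entries of the two $\R$-matrices in (\ref{U}). Then
\[
\B^{(j)}=\sum_{\alpha,\beta}\mathcal L_{1\alpha}\,U^{(j-1)}_{\alpha\beta}\,
\hat{\mathcal L}_{\beta3}.
\]
Here $\mathcal L_{1\alpha}$ raises the label of site $j$ by $\alpha-1$, and
$\hat{\mathcal L}_{\beta3}$ raises it by $3-\beta$. So $\B^{(j)}$ is block
triangular in this label $h$, with diagonal blocks
$\lambda_h(u,\theta_j)\B^{(j-1)}$, where
\begin{gather*}
\lambda_1=x_1(u-\theta)x_3(u+\theta),\qquad
\lambda_2=x_2(u-\theta)x_2(u+\theta),\\
\lambda_3=x_3(u-\theta)x_1(u+\theta).
\end{gather*}
By induction $\B$ is triangular in the product basis, with eigenvalues
\begin{equation}\label{Eh}
E_h(u)=2\xi_-^2\sinh u\prod_{j=1}^N\lambda_{h_j}(u,\theta_j),\qquad h\in\{1,2,3\}^N .
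\end{equation}
For $\xi_-\ne0$ and generic $\theta$ these $3^N$ functions are distinct. The same
recursion shows that a right eigenvector of $\B^{(j-1)}$ tensored with
$|3\rangle$, or a left eigenvector tensored with $\langle1|$, is an eigenvector
of $\B^{(j)}$. The eigenvalue is multiplied by $\lambda_3$ or $\lambda_1$
respectively.

\subsection{The number of solutions}\label{count}

We count the solutions of (\ref{F1}) and (\ref{F2}) in three steps.

\medskip\noindent\emph{The solutions stay bounded.}
Suppose that $|\gamma|\to\infty$ along a sequence of solutions whose parameters
converge to a non-resonant point. Along a subsequence $\gamma/|\gamma|$ converges
to the coefficients of a polynomial $L\neq0$ in $z$ of degree less than $2N$.
Divide (\ref{F2}) by $|\gamma|^2$ and take the limit. At the points
$0,\pm\theta_j$ the factor $w(-u)s(\delta-u)$ does not vanish, and the only zero
of $s(u)$ is a simple one at $u=0$. Hence
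\[
L(z(u))\,L(z(\delta-u))\equiv0\quad\bmod\ \varphi(u).
\]
The function $\varphi$ has $2N$ zeros $v$ modulo $2\pi i$, counted with
multiplicity. Now $z(u)=z(u')$ only if $u'=u$ or $u'=3\delta-u$ modulo $2\pi i$.
By (\ref{nonres}), the numbers $z(v)$ and $z(\delta-v)$ attached to the distinct
zeros are therefore all different, and $z'$ does not vanish at $v$ or $\delta-v$.
So $L$ has at least $2N$ zeros, a contradiction.

Thus the solutions are locally bounded on the non-resonant set. For fixed
parameters they form a bounded algebraic set, which is finite.

\medskip\noindent\emph{Their number is constant.}
Take regular parameters, put $X=\Lambda/a$, and write $\bar f(u)=f(-u)$. Since
$X(0)=1$, condition (\ref{F1}) amounts to $N$ equations. Condition (\ref{F2})
says that $D=X\bar Y-Y$ vanishes modulo $(e^u-1)\varphi$. Given (\ref{F1}) we have
$\bar D\equiv-\bar XD$, so for any Laurent polynomial $g$
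\begin{equation}\label{odd}
\bar gD-g\bar D\equiv(\bar g+g\bar X)\,D .
\end{equation}
At a given solution choose $g$ so that $\bar g+g\bar X$ does not vanish at
$0,\pm\theta_j$. A generic $g$ will do, because $X(0)=1$. Near this solution
(\ref{F2}) can be replaced by the vanishing of the left side of (\ref{odd}). That
side is odd, so it is represented by $\sinh u$ times a polynomial in $\cosh u$,
and we require this polynomial to vanish modulo $\varphi$. This gives $N$
equations.

The ideal of our system is thus locally generated by $2N$ functions of $2N$
unknowns. The multiplicity of an isolated zero of such a system is conserved
under perturbation \cite[Ch.~5]{GH}. Together with boundedness, this shows that
the solutions, repeated according to multiplicity, vary continuously with the
regular parameters. Their total number is constant.

\medskip\noindent\emph{The number is $3^N$.}
Go to the point (\ref{deg}), with $\xi_-=1$ and generic $\theta$. This point is
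non-resonant, but $a=0$ there. So $\Lambda=s\tilde L$, where $\tilde L$ has degree
exactly $2N$ in $z$ and a fixed leading coefficient. Regarding $\tilde L$ as a
function of $u$, the equations for each $j$ are
\begin{equation}\label{three}
\tilde L(\delta-\theta_j)\tilde L(\theta_j)=
\tilde L(\theta_j)\tilde L(-\theta_j)=
\tilde L(-\theta_j)\tilde L(\delta+\theta_j)=0 .
\end{equation}
They force at least two zeros for each $j$, hence exactly two. The possible pairs
are
\[
\{-\theta_j,\delta-\theta_j\},\qquad\{\theta_j,-\theta_j\},\qquad
\{\theta_j,\delta+\theta_j\},
\]
which gives $3^N$ solutions. They are the eigenvalues (\ref{Eh}), the three pairs
corresponding to $h_j=1,2,3$.

At each solution, every zero of $\tilde L$ occurs in one of the products
(\ref{three}) next to a non-zero factor. These $2N$ equations have an invertible
Jacobian, a Vandermonde matrix up to factors. By the implicit function theorem
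and boundedness, nearby regular parameters have at most $3^N$ solutions, all
simple. They also have $3^N$ distinct eigenvalues, and each of these is a
solution. The total number is therefore $3^N$.

\medskip
The parameters for which $t(u)$ has $3^N$ distinct eigenvalues are dense, since a
discriminant is non-zero at the point just considered. For them the eigenvalues
exhaust the solutions. Both lists, with multiplicities, depend continuously on
the regular parameters, and we have proved the following.

\begin{theorem}\label{T1}
For all regular parameters, an admissible function is an eigenvalue of $t(u)$ if
and only if it satisfies (\ref{F1}) and (\ref{F2}). Its multiplicity as an
eigenvalue equals its multiplicity as a solution. In particular there are exactly
$3^N$ solutions counted with multiplicity.
\end{theorem}

For the homogeneous chain we can take $g=1$ in (\ref{odd}) for all $\gamma$. With
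$[u^r]$ denoting a Taylor coefficient at $u=0$, the ideal is then generated by
the $2N$ quadratic polynomials
\begin{equation}\label{F}
F_r(\gamma)=[u^{2r}]\,X(u)X(-u),\qquad
F_{N+r}(\gamma)=[u^{2r-1}]\,\bigl(1+X(-u)\bigr)Y(u),
\end{equation}
where $r=1,\dots,N$. For $N=1$ the first equation gives $X''(0)=X'(0)^2$, and the
second becomes a cubic for $X'(0)$.

\subsection{The reference state}\label{ref}

We now work with the homogeneous chain. A vector is \emph{cyclic} for a commuting
family if polynomials in the family, applied to it, give all states. Such a
vector will replace the pseudovacuum of the algebraic BA.

Let $\xi_-\neq0$. On $m$ sites the eigenvalue $E_{(2,\dots,2)}$ occurs only once
in (\ref{Eh}), because all the others vanish at $u=2\delta$. Let
$\langle\omega_m|$ be the corresponding left eigenvector of $\B^{(m)}$. By
triangularity we can normalize it by $\langle\omega_m|2\dots2\rangle=1$. The
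following lemma is proved in the appendix.

\begin{lemma}\label{L}
Let $\xi_-k_-(0)\neq0$. A vector $|\Omega\rangle$ is cyclic for the operators
$\B(u)$ of the homogeneous chain if
\[
\bigl(\langle\omega_m|\otimes\langle1|^{\otimes(N-m)}\bigr)|\Omega\rangle\neq0
\qquad(m=0,\dots,N).
\]
\end{lemma}

Cyclicity of a fixed vector for $t(u)$ means that some determinant, polynomial in
the entries of $K^\pm$, is non-zero. The matrix $e^{\epsilon'+\sigma'}K^+$ is
polynomial in $e^{\sigma'}$ and reduces to the one in (\ref{deg}) at
$e^{\sigma'}=0$. So for fixed $\epsilon,\epsilon',\sigma$ with $k(0)\ne0$, a
cyclic vector exists for all but finitely many values of $e^{\sigma'}$.

An explicit choice is the product state
\begin{equation}
|\Omega_0\rangle=\bigl(|1\rangle+|2\rangle\bigr)^{\otimes N}.
\end{equation}
Indeed, for $(\nu_-,\xi_-,\zeta_-)=(0,1,0)$ the operator $\B^{(m)}$ conserves the
sum of the labels, so $\langle\omega_m|$ is supported on states with label sum
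$2m$. The only such state in $(|1\rangle+|2\rangle)^{\otimes m}$ is
$|2\dots2\rangle$, and all the pairings in Lemma~\ref{L} equal $1$. They remain
non-zero for small $\nu_-\ne0$, where the lemma applies. Hence $|\Omega_0\rangle$
is cyclic for $t(u)$ for generic boundary parameters, meaning outside a proper
algebraic subset of $\C^6$.

\subsection{The eigenstates}

Let $J(\gamma)=\det(\partial F_r/\partial\gamma_l)$ be the Jacobian of (\ref{F}).
To a solution $\gamma$ we attach the state
\begin{equation}\label{Psi}
|\Psi(\gamma)\rangle=J\Bigl(\frac{\hat\gamma+\gamma}{2}\Bigr)|\Omega\rangle .
\end{equation}
This is a $2N\times2N$ determinant whose entries commute and are linear in the
coefficients of $t(u)$. Like a Bethe vector, it involves only one solution of the
equations.

Since $F_r$ is quadratic, for any $\gamma'$ we have
\[
F_r(\gamma')-F_r(\gamma)=\sum_l\frac{\partial F_r}{\partial\gamma_l}
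\Bigl(\frac{\gamma'+\gamma}2\Bigr)(\gamma_l'-\gamma_l).
\]
The left side vanishes at $\gamma'=\hat\gamma$. Cramer's rule then gives
$(\hat\gamma_l-\gamma_l)J((\hat\gamma+\gamma)/2)=0$ for every $l$, so
$t(u)|\Psi\rangle=\Lambda(u)|\Psi\rangle$.

It remains to see that the state does not vanish. By Theorem~\ref{T1} the algebra
$\mathcal A=\C[\gamma']/(F_1,\dots,F_{2N})$ has dimension $3^N$. If
$|\Omega\rangle$ is cyclic, the map $f\mapsto f(\hat\gamma)|\Omega\rangle$ from
$\mathcal A$ to the state space is onto, hence bijective. The state space is
therefore the regular representation of $\mathcal A$.

We now use a standard fact on complete intersections \cite[Sec.~2.3]{BH}. Suppose
that $2N$ polynomials $F_r=\sum_lA_{rl}(\gamma_l'-\gamma_l)$ in $2N$ variables
have finitely many common zeros. Then $\det A$ is non-zero in the quotient ring,
and it spans the subspace annihilated by all the $\gamma'_l-\gamma_l$. So
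(\ref{Psi}) is non-zero and spans its eigenspace.

Finally, let $\eta$ and $\nu_\pm$ be real, and let $\zeta_-=\xi_-^*$ and
$\zeta_+=e^{2\eta}\xi_+^*$. For real $u$ the matrices $K^\pm$, $U^{(j)}$ and
$t(u)$ are then Hermitian. These boundary parameters make up a real form of
$\C^6$, so $|\Omega_0\rangle$ is cyclic for some of them. There $t(u)$ is
diagonalizable with one-dimensional eigenspaces, and its spectrum is simple. The
discriminant of a suitable combination of the $t(u)$ is thus a non-zero
polynomial in the boundary parameters and $e^{\pm\eta}$. We have obtained the
following.

\begin{theorem}\label{T2}
Consider the homogeneous chain with $k(0)\neq0$.
\begin{itemize}
\item[(a)] If $|\Omega\rangle$ is cyclic, the states (\ref{Psi}) are non-zero
eigenstates, and every eigenstate is a multiple of one of them. The algebra
generated by $t(u)$ is isomorphic to $\mathcal A$ and equals its own commutant.
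\item[(b)] The state $|\Omega_0\rangle$ is cyclic for generic boundary parameters.
For any fixed $\epsilon,\epsilon',\sigma$, a cyclic vector exists for all but
finitely many $e^{\sigma'}$.
\item[(c)] For every real $\eta\neq0$, and for all but finitely many complex
values of $e^\eta$, generic boundary parameters give a simple spectrum. The $3^N$
states (\ref{Psi}) built on $|\Omega_0\rangle$ then form a basis.
\end{itemize}
\end{theorem}

In case (c) the operator $J((\hat\gamma+\gamma)/2)/J(\gamma)$ is the spectral
projector of $\gamma$. Some genericity is needed, since the quantum group
invariant chain has degenerate eigenvalues.

For generic inhomogeneities the eigenstates also have a separated form, of the
kind introduced in \cite{MaN}. Put
\[
t_f=\prod_{j:f_j=1}t(\theta_j)\prod_{j:f_j=3}t(-\theta_j),\qquad f\in\{1,2,3\}^N .
\]
At the point (\ref{deg}), the eigenvalue of $t_f$ on the state $h$ is non-zero
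exactly when $f_j\in\{2,h_j\}$ for all $j$. This matrix of eigenvalues is
triangular with non-zero diagonal. So for generic parameters and a generic
covector $\langle\Sigma|$, the covectors $\langle\Sigma|t_f$ form a basis. In this
basis the eigenstate belonging to $\Lambda$ has components
$\prod_{f_j=1}\Lambda(\theta_j)\prod_{f_j=3}\Lambda(-\theta_j)$.

\section{Explicit Solutions}

In this section $e^\eta$ is not a root of unity and $k(0)\neq0$. Let $Q$ be a
polynomial in $y=\cosh(u-2\eta)$, so that $Q(2\delta-u)=Q(u)$. The conventional
BA expression for an eigenvalue \cite{KL,Hao} is
\begin{equation}\label{TQ}
\Lambda_Q(u)=a(u)\frac{Q(u+2\delta)}{Q(u)}
+b(u)\frac{Q(u+\delta)Q(u-2\delta)}{Q(u)Q(u-\delta)}
+c(u)\frac{Q(u-3\delta)}{Q(u-\delta)},
\end{equation}
where
\[
b(u)=\frac{k(u-\delta)\,s(u)\,\varphi(u)\varphi(u-3\delta)}
{\sinh(u-2\eta)\sinh(u-4\eta)},\qquad c(u)=a(3\delta-u).
\]
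It is invariant under $u\to3\delta-u$. If $Q$ has degree $n$ and $\Lambda$ is
admissible, then as ${\rm Re}\,u\to\infty$
\begin{equation}\label{chi}
\frac{\Lambda(u)-\Lambda_Q(u)}{4s(u)\varphi(u)\varphi(u-3\delta)}\to
\chi_n=p^2+q^2-2pq\cosh\bigl((4n-4N+2)\eta\bigr).
\end{equation}

The equation $\Lambda=\Lambda_Q$ is quadratic in $Q$, and we first relate it to a
linear one. Define
\begin{gather*}
\Delta(u)=\frac{\cosh(u-3\eta)}
{s(u)\varphi(u)\varphi(u-\delta)\varphi(u-2\delta)\varphi(u-3\delta)},\\
G(u)=\Delta(u)\bigl[\Lambda(u)Q(u-\delta)-c(u)Q(u-3\delta)\bigr],\qquad
\D Q(u)=G(u)-G(2\delta-u),\\
\kappa(u)=\Delta(u)Q(u)Q(u-\delta)\bigl[\Lambda(u)-\Lambda_Q(u)\bigr].
\end{gather*}
The product
\[
A(u)=\Delta(u)a(u)=\frac{k(u)\cosh(u-\eta)}
{\sinh u\,\sinh(u-2\eta)\,\varphi(u)\varphi(u-\delta)}
\]
satisfies $\Delta(u)b(u)=A(2\delta-u)$ and $\Delta(u)c(u)=A(u-2\delta)$. By the
first identity, $\kappa-QG$ is invariant under $u\to2\delta-u$. Also
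$\kappa(3\delta-u)=-\kappa(u)$, because $\Delta$ has this property. Hence
\begin{equation}\label{key}
Q(u)\,\D Q(u)=\kappa(u)-\kappa(2\delta-u)=\kappa(u)+\kappa(u+\delta).
\end{equation}

\subsection{The unconstrained case}

Let the $\theta_j$ be generic and let $\Lambda$ be an eigenvalue. Put
$X_j=X(\theta_j)$, and let $V$ be the space of polynomials $Q$ with
\begin{equation}\label{V}
Q(-\theta_j)=X_jQ(\theta_j),\qquad j=1,\dots,N .
\end{equation}
By (\ref{F1}), such a $Q$ satisfies $\Lambda(v)Q(v)=a(v)Q(-v)$ at all the points
$v=\pm\theta_j$. The poles of $G$ are at most simple. They can lie only at
$u_0$, $2\delta+u_0$, $3\delta+u_0$ with $u_0=0,i\pi$, and at $v+r\delta$ with
$r=0,\dots,3$. For $Q\in V$ most of them do not survive in $\D Q$.

\begin{itemize}
\item We have
\begin{equation}\label{p3}
G(3\delta-u)=-\Delta(u)\bigl[\Lambda(u)Q(u)-a(u)Q(-u)\bigr].
\end{equation}
The bracket vanishes at $u=u_0$ by (ii) and at $u=v$ by (\ref{V}). So $G$ is
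regular at $3\delta+u_0$ and at $3\delta-v$.

\item By (ii), the residue of $G$ at $u_0$ is $Q(u_0-\delta)\Res_{u_0}A$. By
$\Delta c=A(u-2\delta)$, its residue at $2\delta+u_0$ is the opposite. So $\D Q$
is regular at both points.

\item We have $\Delta(\delta+u)=\rho(u)w(u)/\varphi(u)$, where
\[
\frac{1}{\rho(u)}=-\prod_{\pm}\sinh(u\pm2\eta)\sinh(u\pm4\eta)\,
\varphi(u\pm\delta)\varphi(u\pm2\delta)
\]
is even. Up to terms regular at $u=v$,
\begin{equation}\label{p1}
\D Q(\delta+u)=\frac{\rho(u)}{\varphi(u)}\bigl[Y(u)Q(u)-Y(-u)Q(-u)\bigr].
\end{equation}
The bracket vanishes at $u=v$ by (\ref{F2}) and (\ref{V}).
\end{itemize}

Only the poles at $v$ and $v+2\delta$ remain. Since $\D Q$ is odd under
$u\to2\delta-u$, we find
\begin{equation}\label{lin}
\D Q(u)=\frac{\sinh(u-2\eta)\,P(u)}{\varphi(u)\varphi(u-2\delta)}
\end{equation}
with $P$ a polynomial in $y$. If $Q$ has degree $n$, then (\ref{chi}) gives
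$\kappa=O(e^{(2n-2N+1)u})$, with one power less when $\chi_n=0$. By (\ref{key}),
\begin{equation}\label{degP}
\deg P\le n,\qquad\text{and}\quad\deg P\le n-1\quad\text{if }\chi_n=0 .
\end{equation}

The $N$ conditions (\ref{V}) have a non-zero solution of degree at most $N$.
Every eigenvalue of the homogeneous chain is a limit of eigenvalues with generic
$\theta$. Normalizing the coefficients of $Q$ and passing to a subsequence, we
obtain (\ref{lin}) for the homogeneous chain with $Q\ne0$.

Conversely, let $\theta=0$, let $\Lambda$ be admissible, and suppose that
(\ref{lin}) holds with $Q(0)\neq0$. Then $\D Q$ is regular at $3\delta$, and $G$
is regular at $-\delta$. So (\ref{p3}) gives $X(u)=Q(-u)/Q(u)+O(u^{2N+1})$. This
implies (\ref{F1}), since $X\bar X$ is even. Regularity at $\delta$ makes the odd
bracket in (\ref{p1}) of order $u^{2N+1}$, which implies (\ref{F2}).
Theorem~\ref{T1} now applies.

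\begin{theorem}\label{T3}
Every eigenvalue of the homogeneous chain satisfies the linear $T$-$Q$ equation
(\ref{lin}), with polynomials $Q\neq0$ and $P$ of degree at most $N$. Conversely,
an admissible $\Lambda$ that satisfies (\ref{lin}) with polynomials $P,Q$ and
$Q(0)\neq0$ is an eigenvalue.
\end{theorem}

\subsection{The constrained case}

Suppose now that $\chi_n=0$ for some integer $n$. For $pq\neq0$ this is the
constraint $e^{\sigma'-\sigma}\in e^{4\eta\Z}$ of \cite{Hao,Xu}. Put
$n'=2N-1-n$. Since $\chi_{n'}=\chi_n$, we may assume $n\geq N$. We take $\theta$
generic again and look for $Q\in V$ with $\D Q=0$.

The remaining residues of $\D Q$ are not independent. For $Q\in V$ the function
$\kappa$ is regular at $v=\pm\theta_j$, because $b$ and $c$ vanish there. So
(\ref{key}) gives
\[
Q(v)\Res_v\D Q=\Res_{\delta+v}\kappa .
\]
Since $\D Q$ is regular at $\delta+v$, the middle expression in (\ref{key}) shows
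that the residues of $\kappa$ at $\delta\pm\theta_j$ add up to zero. Therefore
\[
Q(\theta_j)\bigl[\Res_{\theta_j}\D Q+X_j\Res_{-\theta_j}\D Q\bigr]=0 .
\]
Both factors are linear forms on $V$, and the first is not identically zero.
Hence the second vanishes on $V$.

Write $\D Q\,du=\Phi(y)\,dy$ and $y_j^\pm=\cosh(\pm\theta_j-2\eta)$. Let $V_m$ be
the part of $V$ of degree at most $m$, and let $d_m=\dim V_m$, with $d_m=0$ for
$m<0$. Take $m\in\{n,n'\}$ with $m\ge0$, and put $m'=2N-1-m$. For $Q\in V_m$ the
rational function $\Phi$ has three properties:
\begin{itemize}
\item its only poles are at most simple ones at the points $y_j^\pm$;
\item its residues at $y_j^+$ and $y_j^-$ have the form $-X_j\mu_j$ and $\mu_j$;
\item it is $O(y^{m-2N-1})$ at infinity, by (\ref{degP}).
\end{itemize}
The space of functions with these properties has dimension
\begin{equation}\label{dim}
m-N+d_{m'} .
\end{equation}
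Indeed, for $m\ge2N$ there are $N$ residues $\mu_j$ and $m-2N$ coefficients in the
polynomial part. For $m<2N$ the condition at infinity says that
\[
\sum_j\mu_j\bigl[f(y_j^-)-X_jf(y_j^+)\bigr]=0
\]
for all polynomials $f$ of degree at most $m'$. These conditions have rank
$m'+1-d_{m'}$, which again gives (\ref{dim}).

Suppose that $\D$ is injective on $V_n$. Then it is also injective on
$V_{n'}\subset V_n$, and
\[
d_n\le n-N+d_{n'},\qquad d_{n'}\le n'-N+d_n .
\]
For $n'<0$ the second inequality follows instead from $d_n\geq n+1-N$. Adding the
two gives $0\le-1$. So some non-zero $Q\in V_n$ has $\D Q=0$.

By (\ref{key}) we then have $\kappa(u+\delta)=-\kappa(u)$. If the rational function
$\kappa$ of $e^u$ were non-zero, its leading power $e^{ru}$ would satisfy
$e^{r\delta}=-1$. This is impossible, so $\kappa=0$ and $\Lambda=\Lambda_Q$. After
multiplication by $Q(u)Q(u-\delta)$, this identity passes to the homogeneous
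limit as before. By (\ref{chi}) it forces $\chi_{\deg Q}=0$, which for $pq\ne0$
means $\deg Q=n$ or $n'$.

For the converse, call $Q$ \emph{non-singular} if it has no zero where
$\sinh u\,\sinh(u+2\eta)=0$. Let $Q$ be non-singular, let $\chi_{\deg Q}=0$, and
suppose that $\Lambda_Q$ is entire. Then $\Lambda_Q$ is admissible, since only the
first term of (\ref{TQ}) survives at $u=0,i\pi$. For $\Lambda=\Lambda_Q$ we have
$\kappa=0$, hence $\D Q=0$, and Theorem~\ref{T3} applies.

\begin{theorem}\label{T4}
Let $\chi_n=0$ with $n\geq N$. Every eigenvalue of the homogeneous chain has the
form (\ref{TQ}) with a non-zero polynomial $Q$ of degree at most $n$. If
$pq\neq0$, the degree is $n$ or $2N-1-n$, so for $n\geq2N$ a single number of
Bethe roots gives the whole spectrum. Conversely, if $Q$ is non-singular,
$\chi_{\deg Q}=0$ and $\Lambda_Q$ is entire, then $\Lambda_Q$ is an eigenvalue.
\end{theorem}

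For $Q=\prod_j[\cosh(u-2\eta)-\cosh(u_j-2\eta)]$ with roots in general position,
the poles of (\ref{TQ}) cancel under the Bethe equations
\begin{equation}
\left(\frac{\sinh(\frac12u_j-2\eta)}{\sinh\frac12u_j}\right)^{2N}
=\frac{k(u_j-\delta)}{k(u_j)}\prod_{l\neq j}\Theta(u_j-u_l)\,\Theta(u_j+u_l-4\eta),
\end{equation}
where
\[
\Theta(u)=\frac{\sinh(\frac12u-2\eta)\cosh(\frac12u+\eta)}
{\sinh(\frac12u+2\eta)\cosh(\frac12u-\eta)} .
\]
For the pair $(1,M)$ we have $k=1$ and $p=q=0$, and these are the equations found
in \cite{KL} for the quantum group invariant case.

\section{Conclusion}

We have shown that the fusion identities determine the spectrum of the IK chain
with type II boundaries, with the correct multiplicities. For generic boundaries
they also determine the eigenstates, through (\ref{Psi}). Under the boundary
constraint, the eigenvalue formula of the algebraic BA misses no eigenvalue.

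Three limits of these results should be stated. The reflection matrices of type I
\cite{LS}, and the diagonal solutions $F^\pm$ of \cite{KL}, are not covered. The
polynomial $Q$ in Theorems~\ref{T3} and \ref{T4} may be singular or have repeated
roots, and in that case (\ref{F}) decides whether it gives an eigenvalue. Finally,
we have not shown that every eigenvalue admits the parametrization with $4N-2$
roots proposed in \cite{Hao}.

\appendix
\section{The Cyclic Vectors}

Here we prove Lemma~\ref{L}. Put $\theta_j=\varepsilon\vartheta_j$, with
$0<\vartheta_1<\dots<\vartheta_N$ fixed and $\varepsilon$ small. The idea is to
compute the pole of one spectral projector of $\B$ at $\varepsilon=0$ in two ways.

\medskip\noindent\emph{The sectors.}
By (\ref{eta}), among the functions $\sinh u$, $x_1$, $x_2$, $x_3$ only $x_1$
vanishes at $u=2\delta$, and its zero is simple. So the zeros of $E_h(2\delta+v)$
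inside a small fixed circle around $v=0$ are $v=\theta_j$ for $h_j=1$ and
$v=-\theta_j$ for $h_j=3$. Let $Z_h(v)$ be the monic polynomial with these zeros.
For $\varepsilon\neq0$ the $Z_h$ are distinct, so the $\B(u)$ are simultaneously
diagonalizable. The operators
\[
\hat S_r=\frac1{2\pi i}\oint v^r\,\B'(2\delta+v)\B(2\delta+v)^{-1}dv
\]
are holomorphic in $\varepsilon$ and belong to the algebra generated by the
$\B(u)$. Their eigenvalues are the power sums of the zeros of $Z_h$.

Fix $m$ and put $n=N-m$. The projector $\pi_m$ on the eigenspace $\hat S_0=n$ is a
fixed polynomial in $\hat S_0$, and it has rank $2^n\binom Nn$. On its range,
Newton's formulas turn the $\hat S_r$ into operators $\hat e_1,\dots,\hat e_n$.
Their eigenvalues are the coefficients of $Z_h=v^n+e_1v^{n-1}+\dots+e_n$.

The product $Z_h(v)Z_h(-v)$ divides $\prod_j(v^2-\varepsilon^2\vartheta_j^2)$. The
vanishing of the remainder gives $n$ polynomial relations
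$f_r(e,\varepsilon)=0$. If $\deg e_r=r$ and $\deg\varepsilon=1$, they are
homogeneous of degrees $2m+2r$, $r=1,\dots,n$. The $\hat e_r$ satisfy them for
$\varepsilon\neq0$, and so also for $\varepsilon=0$.

At $\varepsilon=0$ the only solution is $e=0$. Hence
$\mathcal H=\C[e]/(f_r(e,0))$ is a graded complete intersection, with Hilbert
series $\prod_{r=1}^n(1-\tau^{2m+2r})/(1-\tau^r)$ \cite{BH}. (It is the
cohomology ring of an isotropic Grassmannian.) Its dimension is $2^n\binom Nn$,
and its top degree is
\[
d=\sum_{r=1}^n(2m+r).
\]
The component of degree $d$ is one-dimensional and lies in every non-zero ideal.

\medskip\noindent\emph{The projector as a polynomial.}
Let $h^0=(2,\dots,2,3,\dots,3)$, with $m$ labels equal to $2$. At $\varepsilon=1$,
choose a polynomial $g(e)$ equal to $1$ at $Z_{h^0}$ and to $0$ at the other $Z_h$
of degree $n$. Every homogeneous polynomial of degree greater than $d$ lies in the
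ideal of the $f_r(e,0)$, so its degree can be lowered modulo the $f_r(e,1)$. We
may therefore take $g=g_0+\dots+g_d$, with $g_r$ homogeneous of degree $r$. The
spectral projector for $E_{h^0}$ is
$\Pi=\sum_r\varepsilon^{-r}g_r(\hat e)\pi_m$, and
\begin{equation}\label{lim1}
\lim_{\varepsilon\to0}\varepsilon^d\,\Pi=g_d(\hat e)\,\pi_m\big|_{\varepsilon=0}.
\end{equation}

\medskip\noindent\emph{The projector from eigenvectors.}
On the first $m$ sites the eigenvalue $E_{(2,\dots,2)}$ stays simple at
$\varepsilon=0$. It therefore has right and left eigenvectors $|R_m\rangle$ and
$\langle L_m|$ that are holomorphic in $\varepsilon$, with
$\langle L_m|R_m\rangle=1$ and $\langle L_m|=\langle\omega_m|$ at $\varepsilon=0$.

For $j>m$ let $W_j$ be $U^{(j-1)}(-\theta_j)$, with site $j$ as its auxiliary
space. The reflection equation (\ref{RE}) at $v=-\theta_j$ says that
\[
\B^{(j)}(u)\big|_{\theta_j\to-\theta_j}\,W_j=W_j\,\B^{(j)}(u).
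\]
Since $\lambda_1(u,-\theta)=\lambda_3(u,\theta)$, the last remark of Section~3.1
shows that
\[
|R_j\rangle=|R_{j-1}\rangle\otimes|3\rangle,\qquad
\langle L_j|=\bigl(\langle L_{j-1}|\otimes\langle1|\bigr)W_j
\]
are eigenvectors of $\B^{(j)}$ with the same eigenvalue. Moreover
\[
\langle L_j|R_j\rangle=\langle L_{j-1}|\B^{(j-1)}(-\theta_j)|R_{j-1}\rangle .
\]
This is $\langle L_{j-1}|R_{j-1}\rangle$ multiplied by
\[
-2\xi_-^2\sinh\theta_j\prod_{l\le m}x_2(-\theta_j-\theta_l)x_2(\theta_l-\theta_j)
\prod_{m<l<j}x_3(-\theta_j-\theta_l)x_1(\theta_l-\theta_j).
\]
The functions $x_2$ and $x_3$ have simple zeros at the origin, and
$x_1(0)\neq0$. So this factor has exact order $m+j$ in $\varepsilon$. Summing over
$j=m+1,\dots,N$, we find that $\langle L_N|R_N\rangle$ has exact order $d$.

At $\varepsilon=0$ each $W_j$ is the non-zero scalar $k_-(0)x_1(0)^{2j-2}$. Since
$\Pi=|R_N\rangle\langle L_N|/\langle L_N|R_N\rangle$, comparison with
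(\ref{lim1}) gives, at $\varepsilon=0$,
\[
g_d(\hat e)\,\pi_m={\rm const}\cdot|R_N\rangle
\bigl(\langle\omega_m|\otimes\langle1|^{\otimes n}\bigr),
\qquad{\rm const}\neq0,\quad|R_N\rangle\ne0 .
\]

Under the hypothesis of the lemma, the top component of $\mathcal H$ therefore
does not annihilate $\pi_m|\Omega\rangle$. The annihilator of this vector is an
ideal of $\mathcal H$, so it must be zero. Thus $\mathcal H\pi_m|\Omega\rangle$
has dimension $2^n\binom Nn$ and fills the range of $\pi_m$. This holds for every
$m$, and the $\pi_m$ belong to the algebra of the $\B(u)$ and add up to the
identity. Hence $|\Omega\rangle$ is cyclic. \hfill$\square$

\end{document}
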